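\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\title{Nonautonomous discrete rogue waves of large order and their pulse cascade\\ in the generalized Ablowitz-Ladik-Hirota lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonautonomous discrete rogue waves of every order $N$ in the generalized Ablowitz-Ladik-Hirota lattice, with independent tunnel coupling and frequency shift, and determine their behavior as $N\to\infty$ on a fixed background $\sinh a$. We prove that in every bounded space-time window the solution approaches an explicit sum of sech pulses in logarithmic time, at the rate $N^{-1}\ln^4N$. At the focus the wave occupies a single site of the window. It then splits into $2,3,\ldots$ pulses, those of the $j$th generation having height of order $e^{2aN/j}$, and about $aN/\ln N$ pulses pass through each site in a finite time. Fixed internal parameters of the wave enter only through a lattice shift and one complex constant.
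\end{abstract}
\maketitle

\section{Introduction}

Rogue waves (RWs), or rogons, are large and short-lived concentrations of a wave field. Their standard models are the Peregrine solution of the nonlinear Schr\"odinger (NLS) equation~\cite{Per} and its analogues of order $N$~\cite{AAS}, whose height can reach $2N+1$ times the background. The most extreme events therefore correspond to large $N$. Bilman, Ling and Miller~\cite{BLM} proved that the rescaled fundamental RWs converge to a smooth profile of Painlev\'e-III type, the RW of infinite order. The same family of profiles describes solitons with poles of high order~\cite{BB}.

For the Ablowitz-Ladik (AL) lattice~\cite{AL} and the discrete Hirota equation, RWs of orders one and two were found in Ref.~\cite{AAS2}, and Ohta and Yang~\cite{OY} obtained all orders. Darboux and inverse scattering constructions followed, together with the peak heights of the fundamental waves~\cite{WY,CFL,WWH}. Yan, Jiang and Liu~\cite{YJL} transferred the two lowest orders to a generalized Ablowitz-Ladik-Hirota (ALH) lattice with variable coefficients. They imposed two constraints on the coefficients, and observed in examples that weaker coupling prolongs the event.

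The closest work on large order is that of Adriazola and Kevrekidis~\cite{AK}, who studied synchronized $N$-soliton solutions of the AL lattice on zero background. They noted that at fixed amplitude the focal core becomes narrower than the lattice spacing. They then scaled the soliton amplitudes like $1/N$, which keeps the peak finite, and obtained a Painlev\'e-III B\"acklund chain. To our knowledge, the large-order waveform on a fixed background, where the peak grows exponentially, has not been found even for constant coefficients.

Here we find this waveform and prove a uniform error bound. It is an elementary but multiscale object, a cascade of about $aN/\ln N$ pulses per site. The result holds for any fixed polynomial choice of the internal parameters, and it needs only one of the two constraints of Ref.~\cite{YJL}.

Section II presents the model, and Sec.~III reduces it to a lattice with a complex time. In Sec.~IV we construct the seed solutions and estimate a family of Toeplitz determinants. Section V contains the large-order formula, its proof and its consequences. Section VI concludes.

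\section{The generalized ALH lattice with variable coefficients}

The model of Ref.~\cite{YJL} is
\be\label{alh}
i\Psi_{n,t}+\big[\Lambda(t)\Psi_{n+1}+\bar\Lambda(t)\Psi_{n-1}\big]\big[1+g(t)|\Psi_n|^2\big]-2[v_1(t)n+v_0(t)]\Psi_n+i\gamma(t)\Psi_n=0,
\ee
where a bar denotes complex conjugation. The tunnel coupling $\Lambda$ is complex. The nonlinearity $g>0$, the frequency shift $v_1n+v_0$ and the gain or loss $\gamma$ are real. All coefficients are continuous. Constant coefficients with $v_1=\gamma=0$ give the discrete Hirota equation, which is the AL lattice when $\Lambda$ is real. The constraints used in Ref.~\cite{YJL} are
\be\label{con}
g(t)=g(0)\exp\Big[2\int_0^t\gamma(t')dt'\Big]
\ee
and $2v_1=d(\arg\Lambda)/dt$. We keep only Eq.~(\ref{con}).

\section{Similarity reduction to a lattice with complex time}

We set
\be\label{tran}
\Psi_n(t)=g(t)^{-1/2}e^{i[p_1(t)n+p_0(t)]}u_n(\zeta(t)),\qquad
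p_{0,1}=-2\int_0^tv_{0,1}\,dt',\qquad \zeta=i\int_0^t\bar\Lambda e^{-ip_1}dt'.
\ee
By Eq.~(\ref{con}), the prefactor removes the last two terms of Eq.~(\ref{alh}). What remains is
$\dot u_n=(1+|u_n|^2)(\dot\zeta u_{n-1}-\dot{\bar\zeta}u_{n+1})$. Hence $\Psi_n$ solves Eq.~(\ref{alh}) whenever
\be\label{two}
\partial u_n=(1+|u_n|^2)u_{n-1},\qquad \bar\partial u_n=-(1+|u_n|^2)u_{n+1},
\ee
with $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$.

This step combines two known facts: the AL lattice stays integrable in a time-dependent linear potential~\cite{KCV}, and Eqs.~(\ref{two}) are commuting flows of its hierarchy~\cite{Vek}. The second constraint of Ref.~\cite{YJL} confines $\zeta(t)$ to a straight line. Without it, $\zeta(t)$ can be any $C^1$ curve through the origin.

\section{Determining the seed solutions and auxiliary determinants}

\subsection{Seed solutions of arbitrary order}

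We use the Darboux transformation at a branch point, in the loop-group form of Refs.~\cite{BM,CFL}. We give the details because the normalization is needed later. Fix $a>0$, put $\rho=\sinh a$, $c=\cosh a$, $r=e^{-2a}$, and let $\sigma_3=\diag(1,-1)$. With a spectral parameter $w$, define
\[
Q=\mat{1-w}{-2\rho}{2\rho w}{w-1},\quad y=\sqrt{(1-rw)(1-w/r)},\quad m=\frac{2\rho}{1-w+y},\quad P=\mat{1}{m}{wm}{1},
\]
where $y(0)=1$. Then $Q^2=y^2I$ and $QP=yP\sigma_3$. To the plane wave $\rho e^{2i\vartheta}$, $\vartheta=c^2\,\im\zeta$, we associate
\[
\Phi^0_n=e^{i\vartheta\sigma_3}\Big(\frac{1+w-Q}{2c}\Big)^n\exp\big[(\zeta/w+\bar\zeta)Q/2\big].
\]
This matrix has determinant $w^n$. It is unitary on $|w|=1$, since $Q^\dagger=-Q/w$ there. For $|w|<r$ we have $\Phi_n^0P=H_n^0E_n$, where
\[
E_n=\diag(w^n,1)\,e^{\zeta\sigma_3/(2w)},\qquad
H^0_n=e^{i\vartheta\sigma_3}P\Big(\frac{1+w+y}{2c}\Big)^{-n\sigma_3}e^{[\zeta(y-1)/w+\bar\zeta y]\sigma_3/2}.
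\]
The factor $H_n^0$ is holomorphic and invertible for $|w|<r$. At $w=0$ it is upper triangular with the positive diagonal entries $(c^ne^{-\rho^2\re\zeta})^{\pm1}$.

Let $s(w)$ be a polynomial and let $b(w)=(r-w)/(1-rw)$. Start from $\phi_0=\Phi_n^0\,(s,1)^T$. For $i=1,\dots,N$, let $\Pi_i$ be the orthogonal projector onto $\phi_{i-1}(r)$ and put
\[
\phi_i=b^{-1}[I+(b-1)\Pi_i]\phi_{i-1}.
\]
Each $\phi_i$ is holomorphic at $w=r$, and $\Pi_i\phi_i(r)=\phi_{i-1}(r)\neq0$, so the recursion never fails. Define
\[
G_n=\mathcal U_n[I+(b-1)\Pi_N]\cdots[I+(b-1)\Pi_1],\qquad \Phi_n=G_n\Phi_n^0,\qquad H_n=G_nH_n^0 .
\]
Here $\mathcal U_n\in SU(2)$ is independent of $w$ and makes $G_n(0)$ upper triangular with positive diagonal. These matrices are smooth in $\zeta$ and have three properties.

(P1) $\Phi_n$ is unitary on $|w|=1$, and $\det\Phi_n=w^nb^N$.

(P2) $\Phi_nT^{-1}$ is holomorphic and invertible for $0<|w|\le1$, where $T=\mat{1}{-s}{0}{b^N}$.

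(P3) $\Phi_nP=H_nE_n$, where $H_n$ is holomorphic and invertible for $|w|<r$, and $H_n(0)$ is upper triangular with positive diagonal.

The seed solution of order $N$ is
\be\label{seed}
u_n=\frac{H_{n,12}}{H_{n,22}}\bigg|_{w=0}=\frac{(H_n^\dagger H_n)_{12}}{\det H_n}\bigg|_{w=0}
=r^{-N}(1,0)\,G_n(0)^\dagger G_n(0)\,(\rho e^{2i\vartheta},1)^T .
\ee
Its internal parameters are $s(r),\dots,s^{(N-1)}(r)$. Since $Q(r)$ is nilpotent, the Taylor coefficients of $w^{-n/2}e^{-i\vartheta\sigma_3}\Phi_n^0$ at $w=r$ are polynomials in $n,\zeta,\bar\zeta$. Thus $u_ne^{-2i\vartheta}$ is rational in these variables and has no singularity for $n\in\mathbb Z$, $\zeta\in\mathbb C$.

We now verify Eqs.~(\ref{two}). By (P1)--(P3), the matrix $\Phi_n\Phi_{n-1}^{-1}\diag(w^{-1},1)$ is holomorphic and invertible in the unit disk and unitary on its boundary. It is therefore a constant element of $SU(2)$. Evaluating its second column at $w=0$ gives
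\[
H_n=(1+|u_n|^2)^{-1/2}\mat{1}{u_n}{-\bar u_n}{1}\diag(w,1)\,H_{n-1}\,\diag(w^{-1},1).
\]
It follows that
\be\label{exp}
H_{n,12}/H_{n,22}=u_n+w(1+|u_n|^2)u_{n-1}+O(w^2),\qquad H_{n,21}/H_{n,11}=w\bar u_{n+1}+O(w^2).
\ee
The traceless matrices $\mathcal A=\partial\Phi_n\,\Phi_n^{-1}$ and $\mathcal B=\bar\partial\Phi_n\,\Phi_n^{-1}$ are holomorphic for $0<|w|\le1$, and $\mathcal B=-\mathcal A^\dagger$ on $|w|=1$. Near $w=0$,
\[
\mathcal A=\partial H_n\,H_n^{-1}+H_n\sigma_3H_n^{-1}/(2w),\qquad \mathcal B=\bar\partial H_n\,H_n^{-1}.
\]
Hence $\mathcal A$ contains only the powers $w^{-1}$ and $w^0$, and its constant term is $-\mathcal B(0)^\dagger$. This term is lower triangular. Its first entry equals both $-\partial\ln H_{n,11}(0)$ and $\partial\ln H_{n,11}(0)+u_n\bar u_{n+1}$. We conclude that
\[
2\mathcal A_{11}=w^{-1}+u_n\bar u_{n+1},\qquad \mathcal A_{12}=-u_n/w,\qquad \mathcal A_{21}=\bar u_{n+1}.
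\]
The ratio $\chi=H_{n,12}/H_{n,22}$ obeys $\partial\chi=\mathcal A_{12}+2\mathcal A_{11}\chi-\mathcal A_{21}\chi^2$, and the same equation with $\bar\partial$ and $\mathcal B$. By Eq.~(\ref{exp}), the terms of order $w^0$ in these two equations are Eqs.~(\ref{two}).

\subsection{Uniform estimates for Toeplitz determinants}

Let $h(w)=\exp\sum_{j\ge1}t_jw^j$, where
\be\label{hyp}
j|t_j|\le N\kappa^j
\ee
with a fixed $\kappa\ge1$. Let $f_i$ be the coefficient of $w^{-i}$ in $h(w)e^{\zeta/w}$, and put $D_{k,l}[h]=\det(f_{l+i-j})_{0\le i,j<k}$, with $D_{0,l}=1$ and $D_{-1,l}=0$. For $k,l\ge0$ we write $K=k+l$ and
\be\label{DF}
D_{k,l}=F_{k,l}\;\zeta^{kl}\prod_{i=0}^{k-1}\frac{i!}{(l+i)!}.
\ee

\medskip\noindent{\bf Lemma.} {\it Fix $\delta,\zeta_*>0$. The following estimates hold uniformly as $N\to\infty$.

{\rm (a)} If $|\zeta|\le N^{-5}$ and $k\le N$, then $F_{k,l}=1+O(N^{-1})$.

{\rm (b)} If $|\zeta|\le\zeta_*$, $\delta N/\ln N\le l\le N$ and $k\le2l$, then $F_{k,l}\ne0$ and}
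\be\label{lnF}
\ln F_{k,l}=\frac{k}{K}t_1\zeta+\frac{kl}{K(K^2-1)}\Big(t_2-\frac{t_1^2}{2K}\Big)\zeta^2+O(N^3/l^4).
\ee

\noindent{\it Proof.} We use matrices indexed by $i,j\ge0$. Let $S$ and $X$ have the only nonzero entries $S_{i,i+1}=1$ and $X_{i,i-1}=i/(l+i)$. The matrix $(f_{l+i-j})$ is the product of $h(S)$ and $(\zeta^{l+i-j}/(l+i-j)!)$. Vandermonde's convolution gives
\[
\frac{\zeta^{l+i-j}}{(l+i-j)!}=\sum_p\Big[\zeta^{i-p}\binom ip\frac{(l+p)!}{(l+i)!}\Big]\Big[\zeta^{l+p-j}\binom l{j-p}\frac{j!}{(l+p)!}\Big].
\]
The first bracket is $(e^{\zeta X})_{ip}$. The second is an upper triangular matrix with diagonal $\zeta^lp!/(l+p)!$. Therefore $F_{k,l}$ is the leading $k\times k$ minor of $h(S)e^{\zeta X}$. It is an entire function of $\zeta$.

A diagonal conjugation turns this matrix into $h(N^{-3}S)e^{N^3\zeta X}$. In case (a) this is $I+O(N^{-2})$ in operator norm, which proves the claim.

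For (b) we use the factorization method for Toda flows~\cite{Sym}. Write $h(S)e^{\zeta X}=\mathsf L\mathsf U$ as formal power series in $\zeta$, with $\mathsf L$ lower unitriangular and $\mathsf U$ upper triangular. At each order all matrices have finitely many subdiagonals, so their products are well defined. The matrix
\[
Z=\mathsf UX\mathsf U^{-1}=\mathsf L^{-1}\mathsf L_\zeta+\mathsf U_\zeta\mathsf U^{-1}
\]
has a single subdiagonal $Z_-$, and $Z_\zeta=[Z,Z_-]$. Put $z_p(i)=Z_{i,i+p-1}$ for $p\ge0$, with $z_0(0)=0$. Then
\be\label{toda}
\partial_\zeta z_p(i)=z_{p+1}(i)[z_0(i+p)-z_0(i)]+z_0(i)[z_{p+1}(i)-z_{p+1}(i-1)],\qquad
\partial_\zeta\ln F_{k,l}=\sum_{i<k}z_1(i).
\ee
At $\zeta=0$ we have $ZS=h(S)(XS)h(S)^{-1}$, and $XS$ is diagonal with entries $1-l\int_0^1\sigma^{l+i-1}d\sigma$. Since $h(S)\,\diag(\sigma^i)=\diag(\sigma^i)\,h(\sigma S)$, we obtain
\be\label{init}
z_p(i)\big|_{\zeta=0}=\delta_{p0}-l\int_0^1\sigma^{l+i-1}\,[w^p]\frac{h(\sigma w)}{h(w)}\,d\sigma ,
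\ee
where $[w^p]$ extracts a Taylor coefficient. Equations~(\ref{toda}) also give $\partial_\zeta^2\ln F_{k,l}=z_0(k)z_2(k-1)$. Evaluating Eq.~(\ref{init}) for $p=0,1,2$ yields the two explicit terms of Eq.~(\ref{lnF}).

It remains to bound the higher terms. Let $\theta=l/(8\kappa N)$. On $|w|=\theta$, Eq.~(\ref{hyp}) and $1-\sigma^j\le j(1-\sigma)$ give $|h(\sigma w)/h(w)|\le e^{l(1-\sigma)/4}$. Also $\sigma^{l-1}\le e^{-3l(1-\sigma)/4}$ for $l\ge4$. The forward difference $\nabla$ in $i$ multiplies the integrand in Eq.~(\ref{init}) by $\sigma-1$. Hence
\be\label{diff}
|\nabla^qz_p(i)|\le2\theta^{-p}q!\,(2/l)^q\qquad(\zeta=0).
\ee

For a sequence $z$ define the formal series
\[
\langle z\rangle=\sum_{q\ge0}\frac{(lx/2)^q}{q!}\sup_{i\ge0}|\nabla^qz(i)|,
\]
and let $\ll$ denote coefficientwise domination. We have $\langle\nabla z\rangle=(2/l)\partial_x\langle z\rangle$. The Leibniz rule
\[
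\nabla^q(zz')(i)=\sum_j\binom qj\nabla^jz(i)\,\nabla^{q-j}z'(i+j)
\]
gives $\langle zz'\rangle\ll\langle z\rangle\langle z'\rangle$. When this rule is applied to the last product in the first of Eqs.~(\ref{toda}), the undefined value $z_{p+1}(-1)$ occurs only with the factor $z_0(0)=0$.

Let $B_p(x,\zeta)$ be obtained by applying $\theta^p\langle\cdot\rangle$ to each Taylor coefficient of $z_p$. Equations~(\ref{toda}) and (\ref{diff}) imply
\[
\partial_\zeta B_p\ll\frac{2}{l\theta}\big(pB_{p+1}\partial_xB_0+B_0\partial_xB_{p+1}\big),\qquad B_p(x,0)\ll\frac2{1-x}.
\]
The functions $\Omega^{p+1}$ satisfy the first relation with equality if
\[
\Omega_\zeta=\frac4{l\theta}\,\Omega^2\Omega_x,\qquad \Omega(x,0)=\frac2{1-x}.
\]
Induction on the power of $\zeta$ therefore gives $B_p\ll\Omega^{p+1}$. By the Cauchy-Kovalevskaya theorem, $\Omega$ is a fixed analytic function of $x$ and $\zeta/(l\theta)$ near the origin. So the coefficient of $\zeta^q$ in $z_1(i)$ is at most $C\theta^{-1}(C/l\theta)^q$ in modulus, with an absolute constant $C$.

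Since $l\theta\to\infty$, the series for $\ln F_{k,l}$ converges on $|\zeta|\le\zeta_*$, and its exponential is $F_{k,l}$. Its terms of degree at least three sum to $O(k\theta^{-1}(l\theta)^{-2})=O(N^3/l^4)$. \hfill$\square$

\section{Nonautonomous discrete rogon solutions and their cascade}

Equations~(\ref{tran}) and (\ref{seed}) define the nonautonomous $N$-rogon solution of Eq.~(\ref{alh}).

\subsection{The one-rogon solution and the fundamental rogons}

For $N=1$ and $s=-e^{-a}$, Eq.~(\ref{seed}) reads
\[
u_n=-\rho e^{2i\vartheta}\left[1-\frac{4c^2(1+4i\rho^2\,\im\zeta)}{1+4\rho^2(n-2c^2\re\zeta)^2+16\rho^4c^2(\im\zeta)^2}\right].
\]
On the line $\re\zeta=0$ this gives, up to sign, the one-rogon solution of Ref.~\cite{YJL}, whose parameter $\mu$ is $\rho^2$. For constant $s$ and any $N$, all projectors $\Pi_i$ coincide at $n=\zeta=0$, so
\[
u_0(0)=\frac{(\rho-s)r^{-N}+s(1+\rho\bar s)r^N}{1+|s|^2}.
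\]
The choice $s=-e^{-a}$ gives the fundamental rogon, with $u_0(0)=\sinh[(2N+1)a]$.

\subsection{The $N$-rogon solution for large $N$}

By the Fej\'er-Riesz theorem there is a polynomial $d(w)$ without zeros in $|w|\le1$ such that $d(0)>0$ and $|d|^2=1+|s|^2$ on $|w|=1$. Since $m$ is not a polynomial, $m-s$ vanishes at $w=0$ to a finite order $\nu\ge0$. We have $\nu=0$ unless $s(0)=\rho$. Define
\be\label{M}
M=\frac{e^{2aN}}{d(0)^2}\lim_{w\to0}\frac{m(w)-s(w)}{w^\nu}.
\ee
For the fundamental rogon, $\nu=0$ and $M=\frac12e^{(2N+1)a}$. For $k,l\ge0$ put $j=k+l+1$ and
\be\label{U}
M_{kl}=\frac{M\,k!\,l!}{j!\,(j-1)!},\qquad
U_n(\zeta)=\sum_{\substack{k,l\ge0\\ l-k=n}}\frac{(-1)^kj\,M_{kl}\,\bar\zeta^{\,k}\zeta^l}{1+|M_{kl}|^2|\zeta|^{2j}}\,
\exp\Big[\frac{2iN\sinh(2a)\,\im\zeta}{j}\Big].
\ee
The admissible values of $j$ in $U_n$ are $|n|+1,|n|+3,\dots$. With $x_j=|M_{kl}||\zeta|^j$ and $R_{j,n}=|M_{kl}|^{-1/j}$, the term with index $j$ has modulus
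\be\label{pulse}
\frac{j}{|\zeta|}\frac{x_j}{1+x_j^2}=\frac{j}{2|\zeta|}\,{\rm sech}\Big(j\ln\frac{|\zeta|}{R_{j,n}}\Big).
\ee

\medskip\noindent{\bf Theorem.} {\it Fix $a>0$, a polynomial $s$, and $n_*,\zeta_*>0$. There are constants $C$ and $N_0$ such that the solution {\rm(\ref{seed})} of order $N\ge N_0$ satisfies
\be\label{main}
\big|u_n(\zeta)-U_{n+\nu}(\zeta)\big|\le C\,\frac{\ln^4N}{N}\,\big(1+|U_{n+\nu}(\zeta)|\big)
\ee
for all $|n|\le n_*$ and $|\zeta|\le\zeta_*$. Through Eq.~{\rm(\ref{tran})}, this describes $\Psi_n(t)$ uniformly on every bounded time interval, for all coefficients obeying Eq.~{\rm(\ref{con})}.}

\medskip
We compare $\Phi_n$ with the orthogonal-polynomial matrix of Fokas, Its and Kitaev~\cite{FIK}. The degree of the polynomials changes in steps with $|\zeta|$, as in the birth of a spectral band in random matrix theory~\cite{BL}. Here the degree becomes as large as $N/\ln N$, which is why the Lemma is needed.

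\medskip\noindent{\it Proof.} Put $\varepsilon=N^{-1}\ln^4N$. Constants may depend on $a,s,n_*,\zeta_*$, and $\delta$ denotes a positive constant. By continuity we may assume $\zeta\ne0$. The numbers $x_j$ are those of $U_{n+\nu}$.

\smallskip\noindent{\it Step 1: choice of the degree.} The definition of $x_j$ and Stirling's formula give
\be\label{xj}
\frac{x_{j+2}}{x_j}=\frac{|\zeta|^2(k+1)(l+1)}{j(j+1)^2(j+2)}\le\frac{|\zeta|^2}{4j(j+2)},\qquad
\ln x_j=2aN+j\ln\frac{|\zeta|}{j}+O(j).
\ee
For every admissible $j$, the first relation implies
\be\label{tail}
\sum_{i>j}\frac{i\,x_i}{|\zeta|}\le C\frac{|\zeta|x_j}{j},\qquad \sum_{i<j}\frac{i}{|\zeta|x_i}\le C\frac{|\zeta|}{j\,x_j},
\ee
where $i$ runs over admissible values. Indeed, each step away from $j$ multiplies the term with index $i$ by at most $\zeta_*^2/(4i^2)$, and $p$ such factors have product at most $(\zeta_*/2)^{2p}/p!^2$.

Let $J$ be the least admissible index with $x_J\le1$. From now on $k,l$ are fixed by $l-k=n+\nu$ and $K=k+l=J-1$. Equation~(\ref{xj}) shows that $J=O(N/\ln N)$, and that $J\ge\delta N/\ln N$ if $|\zeta|\ge N^{-5}$. So one part of the Lemma always applies, and $|\zeta|/J=O(\varepsilon)$. Put
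\[
\alpha=(-1)^kM_{kl}\zeta^J,\qquad \beta=\frac{(-1)^{k-1}}{M_{k-1,l-1}\zeta^{J-2}},
\]
with $\beta=0$ if $kl=0$. Then
\be\label{ab}
|\alpha|,|\beta|\le1,\qquad |\alpha\beta|\le|\zeta|^2/J^2,\qquad \min(|\alpha|,|\beta|)=O(\varepsilon).
\ee

\smallskip\noindent{\it Step 2: triangular form at $w=0$.} Define $h$, with $h(0)=1$, by
\be\label{h}
Mw^\nu h(w)=\frac{(1-wms)(m-s)}{d^2\,(1-wm^2)\,b^N}.
\ee
Thus $h$ is $[(1-rw)/(1-w/r)]^N$ times a function independent of $N$. It satisfies Eq.~(\ref{hyp}), and $t_1=2N\sinh2a+O(1)$. Fix $r_0<r/2$ such that $h$ and $1-wms$ are holomorphic and nonzero on $|w|\le2r_0$.

The function $\psi=b^N\bar s/\bar d$ extends holomorphically from $|w|=1$ to a fixed annulus $r_1\le|w|\le1$, with $2r_0<r_1<1$. It is $O(e^{-\delta N})$ on $|w|=r_1$. Let $\psi_+$ be the part of its Laurent series with nonnegative powers. Cauchy integrals over $|w|=r_1$ show that $\psi-\psi_+=O(e^{-\delta N})$ on $|w|=1$, and that $\psi_+=O(e^{-\delta N})$ on $|w|\le2r_0$. Put
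\[
\mathcal C=\mat{1/d}{0}{\psi_+}{d},\qquad \tilde\Phi=\Phi_nT^{-1}\mathcal C^{-1},\qquad \Gamma=\mathcal CTP .
\]
If $\psi_+$ were replaced by $\psi$, we would have $\mathcal C^\dagger\mathcal C=(T^{-1})^\dagger T^{-1}$ on $|w|=1$. By (P1) and (P2), $\tilde\Phi$ is therefore holomorphic and invertible for $0<|w|\le1$, and unitary up to $O(e^{-\delta N})$ on $|w|=1$. By (P3), $H_n=\tilde\Phi\Gamma E_n^{-1}$.

The first row of $\Gamma$ is $(1-wms,\;m-s)/d$. Its second row is $O(e^{-\delta N})$ on $|w|\le2r_0$, and $\det\Gamma=(1-wm^2)b^N$. Triangular factorization of $\Gamma$ now gives
\be\label{tri}
H_n=\tilde\Phi\mat{1}{0}{\eta}{1}E_n^{-1}\mat{1}{\omega}{0}{1}\Gamma_0,\qquad \omega=Mw^{n+\nu}h(w)e^{\zeta/w}.
\ee
Here $\eta=\Gamma_{21}/\Gamma_{11}=O(e^{-\delta N})$, and $\Gamma_0=\diag(\Gamma_{11},\det\Gamma/\Gamma_{11})$ is positive at $w=0$.

\smallskip\noindent{\it Step 3: orthogonal polynomials.} Let
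\[
\Delta_k[\omega]=\det\Big(\oint_{|\xi|=r_0/4}\xi^{p+q}\omega(\xi)\frac{d\xi}{2\pi i}\Big)_{0\le p,q<k}=(-1)^{k(k-1)/2}M^kD_{k,l}[h],
\]
with $\Delta_0=1$ and $\Delta_{-1}=0$. The Lemma gives $\Delta_k[\omega]\ne0$. We use the identity
\[
\oint\frac{\pi_k(\xi)\omega(\xi)}{w-\xi}\frac{d\xi}{2\pi i}=\Delta_{k+1}\Big[\frac{\omega}{w-\xi}\Big],\qquad \pi_k(w)=\Delta_k[(w-\xi)\omega].
\]
It holds for all $w$ off the contour, and follows by symmetrizing Heine's multiple integral for $\pi_k$ (see, e.g., Ref.~\cite{FS}). Denote the matrix
\[
\frac1{\Delta_k[\omega]}\mat{\Delta_k[(w-\xi)\omega]}{-\Delta_{k+1}[\omega/(w-\xi)]}{-\Delta_{k-1}[(w-\xi)\omega]}{\Delta_k[\omega/(w-\xi)]}
\]
by $Y$ outside the contour and by $Y_+$ inside it. By the identity, their analytic continuations satisfy
\be\label{jump}
Y_+=Y\mat{1}{\omega}{0}{1}\qquad(0<|w|\le2r_0).
\ee
Their common determinant is entire and tends to $1$ at infinity, so it equals $1$. Let a superscript $\pm$ mean that $h(\xi)$ is replaced by $h(\xi)(1-\xi/w)^{\pm1}$. Then
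\be\label{Y}
Y=\frac1{D_{k,l}}\mat{D^+_{k,l}}{(-1)^{k+1}MD^-_{k+1,l+1}/w}{(-1)^kD^+_{k-1,l-1}/(Mw)}{D^-_{k,l}}w^{k\sigma_3},
\ee
\be\label{Y0}
Y_+(0)=\frac1{D_{k,l}}\mat{(-1)^kD_{k,l+1}}{MD_{k+1,l}}{-D_{k-1,l}/M}{(-1)^kD_{k,l-1}}.
\ee

For $r_0/2\le|w|\le1$ the modified functions still satisfy Eq.~(\ref{hyp}), with a larger $\kappa$. Let $k',l'\ge0$ differ from $k,l$ by at most one. The Lemma gives
\be\label{ratio}
\frac{F_{k',l'}}{F_{k,l}}=e^{[(k'-k)-(l'-l)]t_1\zeta/(2J)}\,[1+O(\varepsilon)],\qquad
\frac{F^\pm_{k',l'}}{F_{k',l'}}=e^{\mp\zeta/(2w)}\,[1+O(\varepsilon)].
\ee
For $|\zeta|\le N^{-5}$ this is immediate from part (a). Otherwise $K$ is of order $N/\ln N$ and $k-l$ is bounded, so Eq.~(\ref{lnF}) becomes
\[
\ln F_{k,l}=\frac{t_1\zeta}2+\frac{(k-l)t_1\zeta}{2K}+\Big(\frac{t_2}{4K}-\frac{t_1^2}{8K^2}\Big)\zeta^2+O(\varepsilon).
\]
Bounded changes of $K,t_1,t_2$ alter $t_1/K$ and the quadratic term by $O(N^2/K^3)=O(\varepsilon)$. Since the superscript $\pm$ changes $t_1$ by $\mp1/w$, Eq.~(\ref{ratio}) follows.

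Two boundary cases need comment. If $k=0$, the second rows of $Y$ and $Y_+$ are exactly $(0,1)$. If $l=0<k$, then $k$ is bounded and $|\zeta|\le N^{-5}$. The determinants $D^+_{k-1,-1}$ and $D_{k,-1}$ are then bounded by a fixed power of $N$, because the $p$th Taylor coefficients of $h$ and its modification are at most $(CN)^p$. They are exponentially small compared with $M$.

In all cases, Eqs.~(\ref{DF}), (\ref{Y}) and (\ref{ratio}) give
\be\label{YE}
YE_n=\left[\mat{1}{-\alpha/w}{-\beta/w}{1}+O(\varepsilon)\right]\diag(w^{k+n},w^{-k}),\qquad r_0/2\le|w|\le1.
\ee

\smallskip\noindent{\it Step 4: comparison.} Put $\mu_1=(1+|\alpha|^2)^{1/2}$, $\mu_2=(1+|\beta|^2)^{1/2}$ and
\[
A_0=\mat{\mu_2/\mu_1}{\bar\beta w/\mu_2}{\bar\alpha w/\mu_1}{\mu_1/\mu_2}.
\]
This matrix and its inverse are holomorphic and uniformly bounded in the closed unit disk. If $\alpha=0$ or $\beta=0$, the product of $A_0$ with the explicit matrix in the brackets of Eq.~(\ref{YE}) is unitary on $|w|=1$. By Eq.~(\ref{ab}), $A_0YE_n$ is therefore always unitary up to $O(\varepsilon)$ on that circle.

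On $r_0/2\le|w|\le2r_0$, Eq.~(\ref{YE}) gives $\|(YE_n)^{\pm1}\|\le C^J=e^{o(N)}$. Hence
\[
V=YE_n\mat{1}{0}{\eta}{1}(YE_n)^{-1}=I+O(e^{-\delta N})
\]
on this annulus. The same bound follows in the Wiener norm on $|w|=r_0$, that is, for the sum of the norms of the Fourier coefficients. A matrix function close to $I$ in this norm factorizes as $V=V_-V_+$, by a Neumann series~\cite{CG}. The factors $V_+$ and $V_-$ are holomorphic and invertible inside and outside the circle, respectively, and continuous up to it. They satisfy $V_+(0)=I$ and $V_\pm=I+O(e^{-\delta N})$.

By Eqs.~(\ref{tri}) and (\ref{jump}), the two expressions
\[
A=\tilde\Phi\,(YE_n)^{-1}V_-A_0^{-1}\quad(r_0\le|w|\le1),\qquad A=H_n\,(A_0V_+Y_+\Gamma_0)^{-1}\quad(|w|\le r_0)
\]
agree on $|w|=r_0$. So $A$ is holomorphic and invertible in the unit disk, and $\|A^{\pm1}\|\le1+O(\varepsilon)$ on its boundary. The maximum principle extends both bounds to $w=0$. We have proved that
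\be\label{H0}
H_n(0)=A(0)A_0(0)Y_+(0)\Gamma_0(0),\qquad A(0)^\dagger A(0)=I+O(\varepsilon).
\ee

\smallskip\noindent{\it Step 5: evaluation.} Define
\[
W=\mat{\mu_2/\mu_1}{0}{0}{\mu_1/\mu_2}
\mat{(-1)^k\zeta^k\,\dfrac{l!}{K!}}{M\zeta^l\,\dfrac{k!}{K!}}{-\dfrac{(K-1)!}{(k-1)!\,M\zeta^l}}{\dfrac{(-1)^k(K-1)!}{(l-1)!\,\zeta^k}}.
\]
Here $1/(-1)!=0$, and the second row of the last matrix is $(0,1)$ if $K=0$. By Eqs.~(\ref{DF}), (\ref{Y0}) and (\ref{ratio}), each column of $A_0(0)Y_+(0)e^{t_1\zeta\sigma_3/(2J)}$ differs from the corresponding column $W_i$ of $W$ by $O(\varepsilon)\|W_i\|$. This includes the two boundary cases.

Since $\det W=1$, we have $\|W_1\|^2\|W_2\|^2=1+|W_1^\dagger W_2|^2$. Also $\Gamma_0(0)$ is positive and diagonal, with $\det\Gamma_0(0)=\det H_n(0)=r^N$. Inserting Eq.~(\ref{H0}) into Eq.~(\ref{seed}) therefore gives
\be\label{uW}
u_n=e^{i\,\im(t_1\zeta)/J}\,W_1^\dagger W_2+O(\varepsilon)\big(1+|W_1^\dagger W_2|\big).
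\ee
Direct multiplication yields
\[
W_1^\dagger W_2=(-1)^ke^{i[\arg M+(l-k)\arg\zeta]}\left[\frac{\mu_2^2}{\mu_1^2}\frac{J|\alpha|}{|\zeta|}-\frac{\mu_1^2}{\mu_2^2}\frac{(J-2)|\beta|}{|\zeta|}\right].
\]
Replacing $\mu_1^2$ and $\mu_2^2$ by $1$ in the numerators costs $O(J|\alpha\beta|/|\zeta|)=O(\varepsilon)$. The two resulting terms are the terms $j=J$ and $j=J-2$ of $U_{n+\nu}$ without their last exponential factors. The second is absent when $kl=0$.

Those exponential factors differ from the one in Eq.~(\ref{uW}) by $O(|\zeta|/J+N|\zeta|/J^2)=O(\varepsilon)$. By Eq.~(\ref{ab}), the smaller of the two terms has modulus at most $1$. So the sum of their moduli exceeds the modulus of their sum by at most $2$, and the change of phases stays within the claimed error. Finally, by Eq.~(\ref{tail}), all other terms of $U_{n+\nu}$ sum to $O(|\zeta|/J)=O(\varepsilon)$. This proves Eq.~(\ref{main}). \hfill$\square$

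\medskip\noindent{\it Remark.} The $N$ Darboux steps may also be taken at points $r_i\in[\delta,1)$ with $\sum_i(1-r_i)\ge\delta N$. Then $b^N$ becomes $\prod_i(r_i-w)/(1-r_iw)$, whose modulus in the disk is at most $\exp[-\delta N(1-|w|)/8]$, and Eq.~(\ref{hyp}) still holds. The proof is unchanged once $2aN$ is replaced by $\sum_i\ln(1/r_i)$ and $2N\sinh2a$ by $\sum_i(r_i^{-1}-r_i)$. It also allows $\rho=0$ if $s\not\equiv0$. Taking $\rho=0$ and constant $s$ covers synchronized soliton ensembles of the kind studied in Ref.~\cite{AK}, in the regime of fixed amplitude.

\subsection{The cascade of pulses}

We shift the lattice by $\nu$, so that $u_n$ is approximated by $U_n$. All statements below concern fixed sites.

\smallskip\noindent{\it (i) Collapse onto one site.} At the focus, $u_0(0)=M[1+O(\varepsilon)]$ and $u_n(0)=O(\varepsilon)$ for $n\ne0$. Thus even the background disappears around the peak. For bounded $|M\zeta|$, the theorem gives
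\[
u_0=\frac{M}{1+|M\zeta|^2}[1+O(\varepsilon)],\qquad u_1=M\zeta+O(\varepsilon),\qquad u_{-1}=-M\bar\zeta+O(\varepsilon).
\]
If $\Lambda(0)\ne0$, then $|\zeta(t)|\sim|\Lambda(0)t|$ as $t\to0$. The amplitude $|\Psi_0(t)|$ is then asymptotically a Lorentzian, with full width at half maximum
\be\label{life}
\frac{2+o(1)}{|M\Lambda(0)|}.
\ee
This quantifies, at large order, the longer lifetime at weaker coupling observed in Ref.~\cite{YJL}.

\smallskip\noindent{\it (ii) Generations.} Fix $j\ge1$ and one of the $j$ sites $n=-(j-1),-(j-3),\dots,j-1$. By Eqs.~(\ref{pulse}) and (\ref{tail}),
\[
R_{j,n}\,\big|u_n(R_{j,n}z)\big|\longrightarrow\frac{j|z|^{j-1}}{1+|z|^{2j}},\qquad
R_{j,n}=\left[\frac{j!}{|M|}\binom{j-1}{(j-1-n)/2}\right]^{1/j},
\]
uniformly on compact sets of $z\neq0$. So the $j$th generation consists of $j$ pulses on alternate sites. They appear at $|\zeta|$ of order $e^{-2aN/j}$ and have height of order $e^{2aN/j}$. The squared profiles are the radial Liouville bubbles, towers of which are known for the sinh-Poisson equation~\cite{GP}.

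\smallskip\noindent{\it (iii) Number of pulses.} Fix $\zeta_0\ne0$. By Eq.~(\ref{xj}), $\ln x_j$ at $\zeta_0$ changes sign at $j\sim2aN/\ln N$. Hence the number of pulses at site $n$ with $R_{j,n}<|\zeta_0|$ is
\be\label{count}
[1+o(1)]\,\frac{aN}{\ln N}.
\ee
These pulses are well separated. Their central values $j/(2R_{j,n})$ tend to infinity uniformly, because $\ln(j/R_{j,n})=2aN/j+O(1)$. Between two consecutive ones there is a radius with $x_jx_{j+2}=1$, where Eqs.~(\ref{xj}) and (\ref{tail}) give $u_n=O(1)$. Every path $\zeta(t)$ from $0$ to $\zeta_0$ crosses all of them.

\smallskip\noindent{\it (iv) A law for neighboring sites.} For every fixed $\zeta\ne0$,
\be\label{prod}
\sqrt{(1+|u_n|^2)(1+|u_{n+1}|^2)}=[1+o(1)]\,\frac{aN}{|\zeta|\ln N}.
\ee
To see this, merge the sequences $x_j$ of the two sites, whose indices have opposite parity. Choose $j$ with $|\ln x_j|$ least, so that $j\sim2aN/\ln N$. Put $x=x_j$ and $q=|\zeta|/(2j)$. Then $x_{j\pm1}/x\sim q^{\pm1}$, and hence $x+x^{-1}=O(q^{-1/2})$.

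At the site that carries pulse $j$, Eq.~(\ref{tail}) gives $|u|\sim[2q(x+x^{-1})]^{-1}\to\infty$. At the other site, the pulses $j\pm1$ have moduli asymptotic to $x^{\pm1}/2$, and their phases differ by $\pi+o(1)$. So $(1+|u|^2)^{1/2}\sim(x+x^{-1})/2$ there. The product is asymptotic to $1/(4q)$, which is Eq.~(\ref{prod}). In particular, no subsequence of the RWs stays bounded on two neighboring sites at any fixed $\zeta\neq0$.

\smallskip\noindent{\it (v) Recurrence.} Take constant $\Lambda\neq0$ and constant $v_1\ne0$, a case excluded by the second constraint of Ref.~\cite{YJL}. Then
\[
\zeta(t)=\frac{\bar\Lambda\,(e^{2iv_1t}-1)}{2v_1},\qquad |\zeta(t)|=\Big|\frac{\Lambda\sin(v_1t)}{v_1}\Big|.
\]
Since $\zeta(t)$ is bounded, Eq.~(\ref{main}) holds uniformly for all real $t$. The cascade unfolds and refolds with the Bloch period $\pi/|v_1|$, and the single-site peak returns once in each period.

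\section{Conclusions}

We have obtained nonautonomous discrete RWs of all orders for the generalized ALH lattice under the single constraint (\ref{con}), and we have proved the uniform large-order formula (\ref{main}). On a fixed background the lattice wave does not approach the smooth RW of infinite order of the NLS equation. It collapses onto one site and unfolds through the cascade (\ref{U}). The internal parameters affect the cascade only through $\nu$ and $M$, and the laws (\ref{count}) and (\ref{prod}) do not depend on them. The AL lattice and the discrete Hirota equation are included as special cases.

The theorem concerns bounded windows and a fixed polynomial $s$. It does not cover the far field, where $n$ or $\zeta$ grows with $N$, or parameters that vary with $N$. The transition to the weak-amplitude regime of Ref.~\cite{AK} also remains to be described.

\begin{thebibliography}{99}
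\bibitem{Per} D. H. Peregrine, J. Austral. Math. Soc. B {\bf 25}, 16 (1983).
\bibitem{AAS} N. Akhmediev, A. Ankiewicz, and J. M. Soto-Crespo, Phys. Rev. E {\bf 80}, 026601 (2009).
\bibitem{BLM} D. Bilman, L. Ling, and P. D. Miller, Duke Math. J. {\bf 169}, 671 (2020).
\bibitem{BB} D. Bilman and R. Buckingham, J. Nonlinear Sci. {\bf 29}, 2185 (2019).
\bibitem{AL} M. J. Ablowitz and J. F. Ladik, J. Math. Phys. {\bf 16}, 598 (1975); {\bf 17}, 1011 (1976).
\bibitem{AAS2} A. Ankiewicz, N. Akhmediev, and J. M. Soto-Crespo, Phys. Rev. E {\bf 82}, 026602 (2010).
\bibitem{OY} Y. Ohta and J. Yang, J. Phys. A {\bf 47}, 255201 (2014).
\bibitem{WY} X.-Y. Wen and Z. Yan, J. Math. Phys. {\bf 59}, 073511 (2018).
\bibitem{CFL} Y. Chen, B.-F. Feng, and L. Ling, Physica D {\bf 424}, 132954 (2021).
\bibitem{WWH} G. Wang, X.-B. Wang, and B. Han, arXiv:2311.11048.
\bibitem{YJL} Z. Yan, D. Jiang, and W. M. Liu, arXiv:1105.3511.
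\bibitem{AK} J. Adriazola and P. G. Kevrekidis, arXiv:2612.08515.
\bibitem{KCV} V. V. Konotop, O. A. Chubykalo, and L. V\'azquez, Phys. Rev. E {\bf 48}, 563 (1993); D. Cai, A. R. Bishop, N. Gr{\o}nbech-Jensen, and M. Salerno, Phys. Rev. Lett. {\bf 74}, 1186 (1995).
\bibitem{Vek} V. E. Vekslerchik, Inverse Problems {\bf 11}, 463 (1995).
\bibitem{BM} D. Bilman and P. D. Miller, Commun. Pure Appl. Math. {\bf 72}, 1722 (2019).
\bibitem{Sym} W. W. Symes, Physica D {\bf 4}, 275 (1982).
\bibitem{FIK} A. S. Fokas, A. R. Its, and A. V. Kitaev, Commun. Math. Phys. {\bf 147}, 395 (1992).
\bibitem{BL} M. Bertola and S. Y. Lee, Constr. Approx. {\bf 30}, 225 (2009).
\bibitem{FS} Y. V. Fyodorov and E. Strahov, J. Phys. A {\bf 36}, 3203 (2003).
\bibitem{CG} K. Clancey and I. Gohberg, {\it Factorization of Matrix Functions and Singular Integral Operators} (Birkh\"auser, Basel, 1981).
\bibitem{GP} M. Grossi and A. Pistoia, Arch. Ration. Mech. Anal. {\bf 209}, 287 (2013).
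\end{thebibliography}

\end{document}
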